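\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\iu}{\sqrt{-1}}
\newcommand{\dast}{\mathbin{\underline{\ast}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\allowdisplaybreaks

\title{Twisted bimodules and Dong and Jiang's conjecture\\ via the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

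\begin{abstract}
In this paper, we give a short proof of Dong and Jiang's conjecture
$O_{g,n,m}(V)=O'_{g,n,m}(V)$, using the Jacobi identity and a count of zeros
and poles. The same argument produces the bimodules over twisted Zhu algebras
attached to any weak twisted module, which were previously obtained from the
twisted regular representation.
\end{abstract}

\section{Introduction}

Let $V$ be a vertex operator algebra and $g$ an automorphism with $g^T=1$.
Generalizing Zhu's algebra \cite{Z96}, Dong, Li and Mason \cite{DLM98b} attached
to each $n\in\frac1T\N$ an associative algebra $A_{g,n}(V)$, which acts on the
degree $n$ subspace of every admissible $g$-twisted module. To describe the
operators that pass from degree $m$ to degree $n$, Dong and Jiang
\cite{DJ08a,DJ08b} introduced products $\ast^n_{g,m,p}$ on $V$ and an
$A_{g,n}(V)$-$A_{g,m}(V)$-bimodule $A_{g,n,m}(V)=V/O_{g,n,m}(V)$, where
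\[
O_{g,n,m}(V)=O'_{g,n,m}(V)+O''_{g,n,m}(V)+O'''_{g,n,m}(V).
\]
The first summand has an explicit spanning set like that of Zhu's $O(V)$. The
other two are added to make the products well defined and associative. Dong and
Jiang conjectured that they are unnecessary, that is,
\begin{equation}\label{eq:conj}
O_{g,n,m}(V)=O'_{g,n,m}(V).
\end{equation}

Li \cite{Li22} came close to \eqref{eq:conj} for $g=1$ by means of the regular
representation, and Han, Xiao and Xu \cite{HXX25} removed the summand
$O'''_{g,n,m}(V)$. The conjecture was proved by Yiyi Zhu \cite{Zhu25}, and a
more concise proof was given by Xu and Han \cite{XH25}. Both proofs take place
in the dual space $V^*$. They start from Li and Sun's theorem \cite{LS23} that a
certain subspace of $V^*$ is a weak twisted module, deform this module using
$L_{(1)}$, show that the functionals vanishing on $O'_{g,n,m}(V)$ lie in a
vacuum subspace, and compute the deformed action on them. They then apply the
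results of \cite{DJ08b} on the map $e^{L_{(1)}}(-1)^{L_{(0)}}$ and on the action
of $O_{g,n,m}(V)$ on vacuum subspaces.

Our proof stays inside $V$ and uses none of these ingredients. Put $z=1+x$.
The products in question are residues of $z^{\wt a-1}Y(a,x)$ against functions
$\phi(z)$. Such a residue maps $V$ into $O'_{g,n,m}(V)$ as soon as $\phi$
vanishes to order greater than $m$ at $0$ and greater than $n$ at $\infty$.
We pair the Jacobi identity with a function $\phi(z)\psi(w)\theta(z/w)$. Each of
its three terms can then be discarded when a product of two of the three
factors vanishes to these orders (Lemma~\ref{lem:jacobi}). Two applications of
this observation prove \eqref{eq:conj}.

The argument works equally well in the general setting of \cite{Zhu25}, so we
present it there. Let $h$ be a second automorphism, commuting with $g$ and
satisfying $h^T=1$, and let $W$ be any weak $hg^{-1}$-twisted module. We recover
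the $A_{h,n}(V)$-$A_{g,m}(V)$-bimodules $A^\dag_{n,m}(W)$ and
$A^\diamond_{n,m}(W)$, and the admissible $h$-twisted modules
$\bigoplus_n A^\diamond_{n,m}(W)\otimes_{A_{g,m}(V)}U$. These results are due to
\cite{Li22} in the untwisted case and to \cite{Zhu25} in general; our
contribution is the proof. Those papers also locate the duals of the bimodules
inside the regular representation, a topic we do not treat.

Several of the ideas have precedents. Lemma~\ref{lem:small} is a reformulation
of \cite[Lemma 2.1.2]{Z96} and \cite[Lemma 3.3]{DJ08b}. The description of Zhu
algebras through the projective line with three marked points comes from the
theory of conformal blocks; see \cite{NT05} and \cite[Appendix B]{GZ23}.
Tanabe \cite{T12} generalizes Dong and Jiang's products using Laurent
polynomials specified by congruences. Van Ekeren and Heluani \cite{vEH18} give
a short proof that $A(V)$ is associative by working with residues against
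functions. Lemma~\ref{lem:jacobi} is a relative of the Jacobi identities for
Zhu-type products in \cite{DSK06} and \cite[\S6.2.2]{R06}.

The paper is arranged as follows. Section 2 recalls the definitions and
rewrites them in terms of functions. Section 3 establishes the basic identity
and treats $A^\dag_{n,m}(W)$, and Section 4 treats $A^\diamond_{n,m}(W)$.
Section 5 proves the conjecture. A reader interested only in \eqref{eq:conj} may
take $W=V$ and $h=g$, stop after Corollary~\ref{cor:left}, and go to
Theorem~\ref{thm:conj}.

\section{Preliminaries}

Throughout, $(V,Y,\vac,\omega)$ is a vertex operator algebra, $g$ and $h$ are
commuting automorphisms with $g^T=h^T=1$, and $m,n,p,q\in\frac1T\N$. In the
notation of \cite{Zhu25}, $g=g_1$ and $h=g_2^{-1}$. We call $a\in V$
\emph{homogeneous} if it is an eigenvector of $L_{(0)}$, $g$ and $h$. Its
\emph{type} is the pair of cosets $\alpha_a,\beta_a\in\frac1T\Z/\Z$ with
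$ga=e^{2\pi\iu\alpha_a}a$ and $ha=e^{2\pi\iu\beta_a}a$. Formulas given for
homogeneous vectors are extended linearly.

Let $W$ be a weak $hg^{-1}$-twisted $V$-module \cite{DLM98a}. Thus
$Y_W(a,x)=\sum_{r\in\beta_a-\alpha_a}a_{(r)}x^{-r-1}$, each $v\in W$ is killed
by $a_{(r)}$ for large $r$, $Y_W(\vac,x)=\mathrm{id}$, and the Jacobi identity
\begin{equation}\label{eq:borcherds}
\sum_{i\ge0}(-1)^i\binom ki\Bigl(a_{(r+k-i)}b_{(r'+i)}-(-1)^kb_{(r'+k-i)}a_{(r+i)}\Bigr)
=\sum_{i\ge0}\binom ri(a_{(k+i)}b)_{(r+r'-i)}
\end{equation}
holds for $k\in\Z$, $r\in\beta_a-\alpha_a$ and $r'\in\beta_b-\alpha_b$. A weak
twisted module is \emph{admissible} if it has a $\frac1T\N$-grading for which
each $a_{(r)}$ has degree $\wt a-r-1$. We write $H=L_{(-1)}+L_{(0)}$, both on
$V$ and on $W$.

\begin{definition}[\cite{DJ08b,Li22,Zhu25}]\label{def:products}
For homogeneous $a\in V$, let $\lambda$ be the largest element of $\alpha_a$
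with $\lambda\le m$, and $\mu$ the largest element of $-\beta_a$ with
$\mu\le n$. For $v\in W$, set
\begin{align*}
a\circ^n_m v&=\Res_x\frac{(1+x)^{\wt a+\lambda}}{x^{\lambda+\mu+2}}Y_W(a,x)v,\\
a\ast^n_{m,p}v&=\sum_{i=0}^{\lfloor p\rfloor}(-1)^i\binom{\lambda+n-p+i}{i}
\Res_x\frac{(1+x)^{\wt a+\lambda}}{x^{\lambda+n-p+i+1}}Y_W(a,x)v,\\
v\dast^n_m a&=e^{-\pi\iu\mu}\sum_{i=0}^{\lfloor m\rfloor}\binom{\mu+i}{i}
\Res_x\frac{(1+x)^{\wt a+i-1}}{x^{\mu+i+1}}Y_W(a,x)v.
\end{align*}
Let $O^\dag_{n,m}(W)$ be the span of all $a\circ^n_mv$, let
$O'_{n,m}(W)=O^\dag_{n,m}(W)+(H+m-n)W$, and put
\[
A^\dag_{n,m}(W)=W/O^\dag_{n,m}(W),\qquad A^\diamond_{n,m}(W)=W/O'_{n,m}(W).
\]
\end{definition}

Comparing powers of $x$, we see that $a\ast^n_{m,p}v=0$ unless $p-n\in\beta_a$,
and that $v\dast^n_ma=0$ unless $\alpha_a=\Z$.

The definition applies in particular to the module $V$ and the pair $(g,g)$. In
this case we add a subscript and write $\ast^n_{g,m,p}$, $O^\dag_{g,n,m}(V)$ and
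$O'_{g,n,m}(V)$; likewise for the pair $(h,h)$. Then $\ast^n_{g,m,p}$ and
$O'_{g,n,m}(V)$ are the product and the subspace of \cite{DJ08b}, and
$A_{g,n}(V)=V/O'_{g,n,n}(V)$ with the product $\ast^n_{g,n,n}$ is the algebra of
\cite{DLM98b}. (The opposite sign convention for eigenvalues only replaces $g$
by $g^{-1}$.)

We now rewrite these formulas. From here on $z=1+x$ and $D=z\frac{d}{dz}$. By a
\emph{function} we mean a linear combination of the $z^sx^t$ with
$s,t\in\frac1T\Z$, taken on the lower half-plane with principal branches. A
function $\phi$ has a Puiseux expansion at each of $z=0,1,\infty$. Let
$\ord\phi$ be the least exponent of $z$ in its expansion at $0$, and $\deg\phi$
the greatest exponent of $z$ in its expansion at $\infty$, with $\ord0=\infty$
and $\deg0=-\infty$. Both are additive on products, and
\begin{equation}\label{eq:D}
\ord D\phi\ge\ord\phi,\qquad \deg D\phi\le\deg\phi.
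\end{equation}
We say that $\phi$ is \emph{$(n,m)$-small} if $\deg\phi<-n$ and $\ord\phi>m$.

Let $R=\C[z^{\pm1},x^{-1}]$. For $\theta\in R$ put $\check\theta(z)=\theta(1/z)$,
so that $\ord\check\theta=-\deg\theta$ and $\deg\check\theta=-\ord\theta$. For
homogeneous $a$, let
\[
R_a=z^sx^tR,\qquad\text{where } s\in\alpha_a,\ s+t\in\beta_a .
\]
This space depends only on the type of $a$ and is stable under $D$. Its elements
have exponents in $\alpha_a$ at $0$ and in $\beta_a$ at $\infty$. Expanding a
function $\phi$ at $z=1$, we define an operator on $W$ by
\[
a[\phi]=\Res_x\phi(z)z^{\wt a-1}Y_W(a,x).
\]
For $b\in V$, the vector $a[\phi]b\in V$ is defined in the same way from $Y$.

\begin{lemma}\label{lem:H}
We have $[H,a[\phi]]=(Ha)[\phi]=-a[D\phi]$.
\end{lemma}
\begin{proof}
The standard $L_{(-1)}$- and $L_{(0)}$-bracket and derivative formulas give
\begin{equation}\label{eq:H}
[H,z^{\wt a}Y_W(a,x)]=Y_W(z^{L_{(0)}}Ha,x)=D\bigl(z^{\wt a}Y_W(a,x)\bigr).
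\end{equation}
Multiply by $\phi(z)z^{-1}$, take $\Res_x$, and integrate by parts.
\end{proof}

\begin{lemma}\label{lem:small}
The space $O^\dag_{n,m}(W)$ is spanned by the vectors $a[\phi]v$, where $a$ is
homogeneous, $v\in W$, and $\phi\in R_a$ is $(n,m)$-small.
\end{lemma}
\begin{proof}
We have $a\circ^n_mv=a[\phi_0]v$ with $\phi_0=z^{\lambda+1}x^{-\lambda-\mu-2}$.
Here $\ord\phi_0=\lambda+1$ is the least element of $\alpha_a$ above $m$, and
$\deg\phi_0=-\mu-1$ is the greatest element of $\beta_a$ below $-n$. So
$\phi\in R_a$ is $(n,m)$-small exactly when $\phi/\phi_0$ is regular at $0$ and
$\infty$, that is, when $\phi\in\phi_0\C[x^{-1}]$. Since $-\lambda-\mu-2<0$, each
application of $D$ raises the order of the pole at $x=0$ by exactly one. Hence
the $D^k\phi_0$, $k\in\N$, form a basis of $\phi_0\C[x^{-1}]$. Finally,
$a[D^k\phi_0]v=((-H)^ka)\circ^n_mv$ by Lemma~\ref{lem:H}.
\end{proof}

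From now on, $\equiv$ means congruence modulo $O^\dag_{n,m}(W)$ unless another
modulus is given.

\begin{lemma}\label{lem:cutoff}
Let $a$ be homogeneous.
\begin{enumerate}
\item[(1)] For $s\in\beta_a$ and $N\ge0$, there is $\phi\in R_a$ with
$\ord\phi>N$ and $\deg(\phi-z^s)<-N$. We call it an
\emph{$N$-cutoff of $z^s$ at $\infty$}.
\item[(2)] If $p-n\in\beta_a$, then $a\ast^n_{m,p}v=a[\phi]v$ for a function
$\phi\in R_a$, depending only on $m,n,p$ and the type of $a$, with $\ord\phi>m$
and $\deg(\phi-z^{p-n})<-n$.
\item[(3)] If $p-n\in\beta_a$, $c\in\C$, and $\chi\in R_a$ satisfies $\ord\chi>m$
and $\deg(\chi-cz^{p-n})<-n$, then $a[\chi]v\equiv c\,(a\ast^n_{m,p}v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r\in\alpha_a$, truncate the expansion of $z^s=z^r(x+1)^{s-r}$ for large $x$:
\[
\phi=z^r\sum_{i=0}^I\binom{s-r}{i}x^{s-r-i}\in R_a .
\]
Then $\ord\phi\ge r$ and $\deg(\phi-z^s)\le s-I-1$. Taking $r$ and $I$ large
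gives (1). Taking $s=p-n$, $r=\lambda+1$ and $I=\lfloor p\rfloor$ gives (2). In
(3), the function $\chi-c\phi$ is $(n,m)$-small, so Lemma~\ref{lem:small} applies.
\end{proof}

\section{$A^\dag_{n,m}(W)$ and the Jacobi identity}

In this section, we put the Jacobi identity in a form adapted to
Lemma~\ref{lem:small}, and use it to study first the left products and then the
right product.

Fix homogeneous $a,b\in V$, a vector $v\in W$, and functions $\phi\in R_a$,
$\psi\in R_b$. For $\theta\in R$, set
\begin{align*}
\sA(\theta)&=\sum_{i\ge0}a\Bigl[\phi\cdot\tbinom{-D}{i}\theta\Bigr]\,b[x^i\psi]v,\\
\sB(\theta)&=\sum_{i\ge0}b\Bigl[\psi\cdot\tbinom{-D}{i}\check\theta\Bigr]\,a[x^i\phi]v,\\
\sC(\theta)&=\sum_{i\ge0}\bigl(a[x^i\theta]b\bigr)\Bigl[\psi\cdot\tbinom{D}{i}\phi\Bigr]v.
\end{align*}
These expressions are linear in $\theta$. The sums are finite, because
$b[x^i\psi]v$, $a[x^i\phi]v$ and $a[x^i\theta]b$ vanish for large $i$.

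\begin{lemma}\label{lem:jacobi}
With this notation, the following hold.
\begin{enumerate}
\item[(1)] $\sA(\theta)-\sB(\theta)=\sC(\theta)$.
\item[(2)] For $k\in\Z$, $\sA(z^k)=a[z^k\phi]\,b[z^{-k}\psi]v$ and
$\sB(z^k)=b[z^{-k}\psi]\,a[z^k\phi]v$.
\item[(3)] If $\phi\theta$, $\psi\check\theta$ or $\phi\psi$ is $(n,m)$-small,
then, respectively, $\sA(\theta)\equiv0$, $\sB(\theta)\equiv0$ or
$\sC(\theta)\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $w=1+y$ and
\[
G(x,y)=\phi(z)\psi(w)\theta(z/w)\,z^{\wt a-1}w^{\wt b-1}.
\]
Since $z/w-1=(x-y)/w$, we have $G\in(x-y)^kx^ry^{r'}\C[[x,y]]$ for some
$k\in\Z$, $r\in\beta_a-\alpha_a$ and $r'\in\beta_b-\alpha_b$. Therefore
\begin{multline}\label{eq:residue}
\Res_x\Res_yG\,Y_W(a,x)Y_W(b,y)v-\Res_y\Res_xG\,Y_W(b,y)Y_W(a,x)v\\
=\Res_y\Res_{x_0}G(y+x_0,y)\,Y_W(Y(a,x_0)b,y)v,
\end{multline}
where in the three terms $G$ is expanded in increasing powers of $y$, $x$ and
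$x_0$, respectively. Indeed, for $G=(x-y)^kx^ry^{r'}$ this is
\eqref{eq:borcherds}, and only finitely many monomials of the power series
contribute to any of the terms.

Taylor's formula reads $f(zu)=u^Df(z)=\sum_i(u-1)^i\binom Dif(z)$. It gives
\[
\theta(z/w)=\sum_{i\ge0}y^i\,\tbinom{-D}{i}\theta(z),\qquad
\theta(z/w)=\check\theta(w/z)=\sum_{i\ge0}x^i\,\tbinom{-D}{i}\check\theta(w),
\]
so the left side of \eqref{eq:residue} is $\sA(\theta)-\sB(\theta)$. On the right
side substitute $x_0=wt$, so that $z=w(1+t)$. Since
$w^{\wt a+\wt b}Y(a,wt)b=w^{L_{(0)}}Y(a,t)b$, we obtain
\[
\Res_y\Res_t\;\phi\bigl(w(1+t)\bigr)\,\psi(w)\,\theta(1+t)\,(1+t)^{\wt a-1}\,
w^{-1}Y_W\bigl(w^{L_{(0)}}Y(a,t)b,y\bigr)v .
\]
As $\phi(w(1+t))=\sum_it^i\binom Di\phi(w)$, this is $\sC(\theta)$.

(2) Use $\binom{-D}{i}z^k=\binom{-k}{i}z^k$ and $\sum_i\binom{-k}{i}x^i=z^{-k}$,
and the same formulas with $-k$ in place of $k$.

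(3) By \eqref{eq:D}, every function in the outermost bracket of the sum in
question is $(n,m)$-small. Apply Lemma~\ref{lem:small}.
\end{proof}

\begin{proposition}\label{prop:stable}
For $a\in V$, we have
\[
a\ast^n_{m,p}O^\dag_{p,m}(W)\subseteq O^\dag_{n,m}(W),\qquad
a\ast^n_{m,p}O'_{p,m}(W)\subseteq O'_{n,m}(W).
\]
\end{proposition}
\begin{proof}
We may assume that $a$ is homogeneous and $p-n\in\beta_a$. Take $\phi$ as in
Lemma~\ref{lem:cutoff}(2); then $\ord\phi>m$ and $\deg\phi=p-n$. Let
$\psi\in R_b$ be $(p,m)$-small, and let $\theta\in R=R_{\vac}$ be an $N$-cutoff
of $1$ at $\infty$, where $N=n+p$. Then $\theta-1$ and $\check\theta$ both have
order $0$ and degree less than $-N$. So the three functions $\phi(\theta-1)$,
$\psi\check\theta$ and $\phi\psi$ are $(n,m)$-small, and
Lemma~\ref{lem:jacobi} gives
\[
a[\phi]\,b[\psi]v=\sA(1)\equiv\sA(\theta)=\sB(\theta)+\sC(\theta)\equiv0 .
\]
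This proves the first inclusion. For the second, Lemma~\ref{lem:H} gives
\[
a[\phi](H+m-p)v=(H+m-n)a[\phi]v+a[(D+n-p)\phi]v,
\]
and $(D+n-p)\phi$ is $(n,m)$-small because $D+n-p$ kills $z^{p-n}$.
\end{proof}

\begin{proposition}\label{prop:iterate}
Let $a,b$ be homogeneous, $s_0\in\beta_a$ and $\eta\in z^{s_0}R$. Let
$\sum_sc_sz^s$ and $\sum_sd_sz^s$ be the expansions of $\eta$ at $\infty$ and at
$0$, respectively. Then, for $v\in W$,
\begin{equation}\label{eq:iterate}
(a[\eta]b)\ast^n_{m,p}v\equiv
\sum_{s\ge-n}c_s\;a\ast^n_{m,n+s}\bigl(b\ast^{n+s}_{m,p}v\bigr)
-\sum_{s\le p}d_s\;b\ast^n_{m,p-s}\bigl(a\ast^{p-s}_{m,p}v\bigr),
\end{equation}
where both sums are finite and run over $s\in\beta_a$.
\end{proposition}
\begin{proof}
All terms vanish unless $p-n\in\beta_a+\beta_b$, so assume this. Put
\[
\theta=z^{-s_0}\eta,\qquad
\theta_\infty=\sum_{s\ge-n}c_sz^{s-s_0},\qquad
\theta_0=\sum_{s\le p}d_sz^{s-s_0}.
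\]
These lie in $R$, with $\deg(\theta-\theta_\infty)<-n-s_0$ and
$\ord(\theta-\theta_0)>p-s_0$. Let $\phi\in R_a$ and $\psi\in R_b$ be $N$-cutoffs
at $\infty$ of $z^{s_0}$ and $z^{p-n-s_0}$, with $N$ large in terms of
$m,n,p,s_0$ and $\eta$. Then $\phi(\theta-\theta_\infty)$ and
$\psi(\check\theta-\check\theta_0)$ are $(n,m)$-small. By Lemma~\ref{lem:jacobi},
\[
\sC(\theta)\equiv\sA(\theta_\infty)-\sB(\theta_0)
=\sum_{s\ge-n}c_s\,a[z^{s-s_0}\phi]\,b[z^{s_0-s}\psi]v
-\sum_{s\le p}d_s\,b[z^{s_0-s}\psi]\,a[z^{s-s_0}\phi]v .
\]

For each of the finitely many $s$ that occur, $z^{s-s_0}\phi$ and
$z^{s_0-s}\psi$ are $(N-|s-s_0|)$-cutoffs at $\infty$ of $z^s$ and $z^{p-n-s}$.
Lemma~\ref{lem:cutoff}(3) replaces each outer bracket by the corresponding outer
product in \eqref{eq:iterate}. It also replaces each inner bracket by the inner
product, modulo $O^\dag_{n+s,m}(W)$ in the first sum and $O^\dag_{p-s,m}(W)$ in
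the second. By Proposition~\ref{prop:stable}, the outer product sends these
errors into $O^\dag_{n,m}(W)$. So $\sC(\theta)$ is congruent to the right side
of \eqref{eq:iterate}.

On the other hand, by \eqref{eq:D}, each $\chi_i=\psi\cdot\binom Di\phi$ satisfies
$\ord\chi_i>2N\ge m$ and
\[
\deg\Bigl(\chi_i-\tbinom{s_0}{i}z^{p-n}\Bigr)<\max(s_0,\,p-n-s_0)-N\le-n .
\]
Hence Lemma~\ref{lem:cutoff}(3) gives
\[
\sC(\theta)\equiv\sum_{i\ge0}\binom{s_0}{i}\bigl(a[x^i\theta]b\bigr)\ast^n_{m,p}v
=\bigl(a[z^{s_0}\theta]b\bigr)\ast^n_{m,p}v ,
\]
which is the left side of \eqref{eq:iterate}.
\end{proof}

\begin{corollary}\label{cor:left}
For $a,b\in V$ and $v\in W$, we have
\begin{enumerate}
\item[(1)] $(a\ast^n_{h,p,q}b)\ast^n_{m,p}v\equiv a\ast^n_{m,q}(b\ast^q_{m,p}v)$;
\item[(2)] $O'_{h,n,p}(V)\ast^n_{m,p}v\subseteq O^\dag_{n,m}(W)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $a,b$ homogeneous. For the module $V$ and the pair $(h,h)$, the space
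playing the role of $R_a$ is $z^{s_0}R$ with $s_0\in\beta_a$.

(1) Both sides vanish unless $q-n\in\beta_a$. In that case
$a\ast^n_{h,p,q}b=a[\eta]b$ with $\ord\eta>p$ and $\deg(\eta-z^{q-n})<-n$, by
Lemma~\ref{lem:cutoff}(2). The right side of \eqref{eq:iterate} then reduces to
the term $s=q-n$ of the first sum.

(2) If $\eta$ is $(n,p)$-small, the right side of \eqref{eq:iterate} is zero.
This disposes of $O^\dag_{h,n,p}(V)$. Next, $((H+p-n)a)\ast^n_{m,p}v$ is zero if
$p-n\notin\beta_a$. Otherwise it equals $-a[(D+n-p)\phi]v$ with $\phi$ as in
Lemma~\ref{lem:cutoff}(2), and $(D+n-p)\phi$ is $(n,m)$-small.
\end{proof}

This is all that the conjecture requires. To obtain the bimodules we also need
the right product, for which $0$ and $\infty$ exchange roles.

\begin{lemma}\label{lem:cutoff0}
Let $a$ be homogeneous.
\begin{enumerate}
\item[(1)] For $s\in\alpha_a$ and $N\ge0$, there is $\phi\in R_a$ with
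$\deg\phi<-N$ and $\ord(\phi-z^s)>N$. We call it an
\emph{$N$-cutoff of $z^s$ at $0$}.
\item[(2)] If $\alpha_a=\Z$, then $v\dast^n_ma=-a[\phi]v$ for a function
$\phi\in R_a$, depending only on $m,n$ and the type of $a$, with $\deg\phi<-n$
and $\ord(\phi-1)>m$.
\item[(3)] If $\alpha_a=\Z$, $c\in\C$, and $\chi\in R_a$ satisfies $\deg\chi<-n$
and $\ord(\chi-c)>m$, then $a[\chi]v\equiv-c\,(v\dast^n_ma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t\in\beta_a-\alpha_a$. Near $z=0$ we have $e^{\pi\iu t}x^t=(1-z)^t$ and
$1-z/x=(1-z)^{-1}$, so $z^s=e^{\pi\iu t}z^sx^t(1-z/x)^t$. The truncation
\[
\phi=e^{\pi\iu t}z^sx^t\sum_{i=0}^I\binom ti(-z/x)^i\in R_a
\]
has $\deg\phi\le s+t$ and $\ord(\phi-z^s)\ge s+I+1$. Taking $-t$ and $I$ large
gives (1). Taking $s=0$, $t=-\mu-1$ and $I=\lfloor m\rfloor$ gives (2). In (3),
$\chi-c\phi$ is $(n,m)$-small.
\end{proof}

\begin{proposition}\label{prop:right}
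For $a,b\in V$ and $v\in W$, we have
\begin{enumerate}
\item[(1)] $O^\dag_{n,m}(W)\dast^n_ma\subseteq O^\dag_{n,m}(W)$ and
$O'_{n,m}(W)\dast^n_ma\subseteq O'_{n,m}(W)$;
\item[(2)] $(b\ast^n_{m,p}v)\dast^n_ma\equiv b\ast^n_{m,p}(v\dast^p_ma)$;
\item[(3)] $v\dast^n_mO'_{g,m,m}(V)\subseteq O^\dag_{n,m}(W)$ and
$v\dast^n_m(a\ast^m_{g,m,m}b)\equiv(v\dast^n_ma)\dast^n_mb$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $a,b$ homogeneous. In (1) and (2) we may assume $\alpha_a=\Z$.

(1) Take $\phi$ as in Lemma~\ref{lem:cutoff0}(2). If $\psi\in R_b$ is
$(n,m)$-small, then so is $\phi\psi$, and
$a[\phi]b[\psi]v=\sB(1)+\sC(1)\equiv0$. Moreover $D\phi=D(\phi-1)$ is
$(n,m)$-small. So Lemma~\ref{lem:H} shows that $a[\phi]Hv\equiv Ha[\phi]v$, which
gives the second inclusion, and also that $v\dast^n_mHa\equiv0$.

(2) We may assume $p-n\in\beta_b$. Write $b\ast^n_{m,p}v=b[\psi]v$ as in
Lemma~\ref{lem:cutoff}(2), and let $\phi\in R_a$ be an $(m+n+p)$-cutoff of $1$ at
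$0$. Then $\phi\psi$ is $(n,m)$-small, so
$a[\phi]b[\psi]v\equiv b[\psi]a[\phi]v$. Now apply Lemma~\ref{lem:cutoff0}(3) on
both sides, and Proposition~\ref{prop:stable} on the right.

(3) We have already treated $v\dast^n_mHa$. What remains concerns vectors
$a[\eta]b$ with $\eta\in z^sR$, $s\in\alpha_a$ and $\ord\eta>m$. All terms vanish
unless $\alpha_a+\alpha_b=\Z$, so assume this. Put $\theta=z^{-s}\eta$, and let
$\phi\in R_a$ and $\psi\in R_b$ be $N$-cutoffs at $0$ of $z^s$ and $z^{-s}$, with
$N$ large. Then $\phi\theta$ is $(n,m)$-small, so $\sA(\theta)\equiv0$. Applying
Lemma~\ref{lem:cutoff0}(3) to $\chi=\psi\cdot\binom Di\phi$ and $c=\binom si$, we get
\[
v\dast^n_m(a[\eta]b)\equiv-\sC(\theta)\equiv\sB(\theta).
\]
If $\deg\eta<-m$, then $\psi\check\theta$ is $(n,m)$-small and
$\sB(\theta)\equiv0$. This proves the inclusion.

In the last congruence both sides vanish unless $\alpha_a=\Z$. In that case take
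$s=0$ and write $a\ast^m_{g,m,m}b=a[\eta]b$ with $\ord\eta>m$ and
$\deg(\eta-1)<-m$. Then $\psi(\check\theta-1)$ is $(n,m)$-small, so by (1),
\[
\sB(\theta)\equiv\sB(1)=b[\psi]a[\phi]v\equiv(v\dast^n_ma)\dast^n_mb. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:dagger}
The space $A^\dag_{n,m}(W)$ is an $A_{h,n}(V)$-$A_{g,m}(V)$-bimodule, with left
action induced by $\ast^n_{m,n}$ and right action induced by $\dast^n_m$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:stable} and Corollary~\ref{cor:left} with $p=q=n$, the
left action is well defined and associative. By Proposition~\ref{prop:right},
so is the right action, and the two commute. For $\phi\in R$, the residue
theorem gives
\begin{equation}\label{eq:restheorem}
\Res_x\phi(z)z^{-1}=(\text{constant term of $\phi$ at $\infty$})
-(\text{constant term of $\phi$ at $0$}).
\end{equation}
The operator $\vac[\phi]$ is multiplication by this number. So
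Lemmas~\ref{lem:cutoff}(2) and \ref{lem:cutoff0}(2) yield
\begin{equation}\label{eq:unit}
\vac\ast^n_{m,p}v=\delta_{n,p}v,\qquad v\dast^n_m\vac=v,
\end{equation}
and both actions are unital.
\end{proof}

\section{$A^\diamond_{n,m}(W)$ and admissible modules}

In this section, we pass to the quotients $A^\diamond_{n,m}(W)$ and assemble them
into a twisted module. The second inclusions in Propositions~\ref{prop:stable}
and \ref{prop:right}(1) immediately give the following.

\begin{theorem}\label{thm:diamond}
The space $A^\diamond_{n,m}(W)$ is a quotient of $A^\dag_{n,m}(W)$ as an
$A_{h,n}(V)$-$A_{g,m}(V)$-bimodule. \qed
\end{theorem}

Fix $m$ and set $M=\bigoplus_{n\in\frac1T\N}A^\diamond_{n,m}(W)$. For homogeneous
$a$ and $r\in\frac1T\Z$, define an operator $a_{(r)}$ on $M$ by
\[
a_{(r)}\bigl(v+O'_{p,m}(W)\bigr)=a\ast^n_{m,p}v+O'_{n,m}(W),\qquad n=p+\wt a-r-1,
\]
the right side being $0$ if $n<0$. It is well defined by
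Proposition~\ref{prop:stable}.

\begin{theorem}\label{thm:module}
These operators make $M$ an admissible $h$-twisted $V$-module, and they commute
with the right action of $A_{g,m}(V)$. Consequently
$M\otimes_{A_{g,m}(V)}U$ is an admissible $h$-twisted $V$-module for every
$A_{g,m}(V)$-module $U$.
\end{theorem}
\begin{proof}
The operator $a_{(r)}$ has degree $\wt a-r-1$, so it kills any given vector when
$r$ is large. It vanishes unless $r\in\beta_a$, and
$\vac_{(r)}=\delta_{r,-1}$ by \eqref{eq:unit}.

Let $k\in\Z$, $r\in\beta_a$ and $r'\in\beta_b$, and put $\eta=z^{r-\wt a+1}x^k$.
Then $a[\eta]b=\sum_i\binom ria_{(k+i)}b$, and the expansions of $\eta$ at
$\infty$ and at $0$ are
\[
\sum_{i\ge0}(-1)^i\binom kiz^{r+k-i-\wt a+1}
\qquad\text{and}\qquad
\sum_{i\ge0}(-1)^{k+i}\binom kiz^{r+i-\wt a+1}.
\]
With $n=p+\wt a+\wt b-r-r'-k-2$, formula \eqref{eq:iterate} is therefore the
Jacobi identity \eqref{eq:borcherds} on $A^\diamond_{p,m}(W)$. The restrictions
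$s\ge-n$ and $s\le p$ omit only terms that pass through a negative degree, and
these are zero. If $n<0$, there is nothing to prove.

The operators commute with the right action by Proposition~\ref{prop:right}(2),
so they descend to $M\otimes_{A_{g,m}(V)}U$.
\end{proof}

\section{Dong and Jiang's conjecture}

In this section, $W=V$ and $h=g$, so $\ast^n_{m,p}=\ast^n_{g,m,p}$. In
\cite{DJ08b}, $O''_{g,n,m}(V)$ is defined as the span of the vectors
\begin{equation}\label{eq:O2}
d\ast^n_{m,p_3}\Bigl((a\ast^{p_3}_{p_1,p_2}b)\ast^{p_3}_{m,p_1}c
-a\ast^{p_3}_{m,p_2}(b\ast^{p_2}_{m,p_1}c)\Bigr)
\end{equation}
with $a,b,c,d\in V$ and $p_1,p_2,p_3\in\frac1T\N$, and
\[
O'''_{g,n,m}(V)=\sum_{p_1,p_2\in\frac1T\N}
\bigl(V\ast^n_{p_1,p_2}O'_{g,p_2,p_1}(V)\bigr)\ast^n_{m,p_1}V .
\]

\begin{theorem}\label{thm:conj}
Let $V$ be a vertex operator algebra and $g$ an automorphism with $g^T=1$. For
all $m,n\in\frac1T\N$,
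\[
O''_{g,n,m}(V)+O'''_{g,n,m}(V)\subseteq O^\dag_{g,n,m}(V)\subseteq O'_{g,n,m}(V).
\]
In particular, $O_{g,n,m}(V)=O'_{g,n,m}(V)$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:left}(1), the vector in large parentheses in
\eqref{eq:O2} lies in $O^\dag_{g,p_3,m}(V)$. So \eqref{eq:O2} lies in
$O^\dag_{g,n,m}(V)$ by Proposition~\ref{prop:stable}. The same proposition gives
$V\ast^n_{p_1,p_2}O'_{g,p_2,p_1}(V)\subseteq O'_{g,n,p_1}(V)$, and
$O'_{g,n,p_1}(V)\ast^n_{m,p_1}V\subseteq O^\dag_{g,n,m}(V)$ by
Corollary~\ref{cor:left}(2).
\end{proof}

Thus $A_{g,n,m}(V)=A^\diamond_{n,m}(V)$ as vector spaces, with the same left
action. Dong and Jiang define the right action by $\ast^n_{m,m}$ rather than
$\dast^n_m$. We close by checking, as \cite{Zhu25} does, that the two agree.

\begin{proposition}
For $a,b\in V$, we have $a\dast^n_mb-a\ast^n_{m,m}b\in O'_{g,n,m}(V)$. Hence
$A_{g,n,m}(V)=A^\diamond_{n,m}(V)$ as bimodules.
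\end{proposition}
\begin{proof}
Let $a$ be homogeneous and $F=z^{\wt a}Y(a,x)\vac\in a+xV[[x]]$. By
\eqref{eq:H}, $DF=HF$. So $F\equiv z^{n-m}a$ modulo $(H+m-n)V[[x]]$, and
\[
a[\phi]\vac\equiv\bigl(\Res_xz^{n-m-1}\phi\bigr)a\pmod{O'_{g,n,m}(V)}.
\]
Suppose $m-n\notin\alpha_a$. The function $\phi_0$ of Lemma~\ref{lem:small} gives
the coefficient $\binom{n-m+\lambda}{\lambda+\mu+1}$, which is nonzero because
$n-m+\lambda\notin\Z$ and $\lambda+\mu+1\in\N$. So $a\in O'_{g,n,m}(V)$, while
$a\ast^n_{m,m}\vac=0$. If $m-n\in\alpha_a$, then $z^{n-m}\phi\in R$ for all
$\phi\in R_a$, and we evaluate the residue by \eqref{eq:restheorem}. Using
Lemmas~\ref{lem:cutoff}(2) and \ref{lem:cutoff0}(2), the latter with $n=m$, we
obtain in all cases
\[
a\ast^n_{m,m}\vac\equiv a\pmod{O'_{g,n,m}(V)},\qquad
\vac\dast^m_mb\equiv b\pmod{O'_{g,m,m}(V)}.
\]
By Propositions~\ref{prop:right} and \ref{prop:stable}, modulo $O'_{g,n,m}(V)$,
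\[
a\dast^n_mb\equiv(a\ast^n_{m,m}\vac)\dast^n_mb
\equiv a\ast^n_{m,m}(\vac\dast^m_mb)\equiv a\ast^n_{m,m}b. \qedhere
\]
\end{proof}

\end{document}
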